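# Existence of Thermal States and Two-Sided Bounds on the Critical Temperature of Matrix Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the planar thermal bootstrap, at infinite word length, for the ungauged one-matrix quantum mechanics with negative quartic coupling. This gives lower bounds on the critical temperature, which the bootstrap has so far bounded only from above, and bounds on the thermal energy that converge geometrically. We also prove that the critical temperature vanishes as an inverse logarithm at the $c=1$ critical coupling.

## 1 Introduction

Positivity and the equations of motion constrain matrix quantum mechanics directly at infinite $N$ [1]. Cho, Gabai, Sandor and Yin [2] introduced temperature into this approach through a convex form of the KMS condition [3], and applied it to the ungauged model

$$H=N\,{\rm Tr}\left[\tfrac12P^2+V(X)\right],\qquad V(X)=\tfrac12X^2+gX^4 .\tag{1.1}$$

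They bounded the thermal energy $E(\beta)$ by semidefinite programming (SDP), and the precision was later improved in [4,5]. For $g<0$ the potential is unbounded below, but a planar ground state survives down to $g_c=-\sqrt2/(6\pi)$ [6]. In this range the SDP becomes infeasible on heating, which bounds the critical temperature $T_c(g)$ from above [2].

The most complete study of $T_c(g)$ is by Klebanov, Lin, Meshcheriakov and Yeh [7]. They obtain upper bounds at level 16, a high temperature series with unknown radius of convergence, and a low temperature approximation $T_c\sim\Delta_1/\log(1/\delta)$. Here $\delta=g_c/g-1$, and $\Delta_1\approx0.7416$ is the adjoint gap at $g_c$. These methods do not show that a thermal state exists, since a feasible SDP may become infeasible at a higher level. General convergence estimates for planar diagrams [8] apply only at weak coupling. We know of no earlier lower bound on $T_c$ covering the range $g_c<g<0$.

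We define $T_c(g)$ as the supremum of the temperatures at which the constraints of section 2.1 have a solution. We write $T_d(g)$ for the temperature above which the sum of planar diagrams diverges, and $g_d(T)$ for the threshold coupling at fixed $T$. There are four results.

First, wherever the planar diagrams converge, their sum satisfies every constraint (section 3). Hence $T_d\le T_c$, and the SDP of [2] is feasible at every level for $T<T_d$.

Second, the critical curve is bracketed in closed form at all temperatures (section 4). For $x>0$ set

$$D=x+\sinh x\cosh x,\qquad \frac1{m^2}=1+\frac{16\sinh x\cosh x}{27D}+\frac{4\sinh^2x\,(3+\sinh^2x)}{81D^2}.\tag{1.2}$$

Then at $T=m/(2x)$,

$$\frac{4m^3\sinh^2x}{27D}\ \le\ |g_d(T)|\ \le\ \frac14\left(\sqrt{3T}+\sqrt{T+\coth\tfrac1{2T}}\right)^{-2}.\tag{1.3}$$

The relative width of this interval is $O(T^{-4})$, and is about $10^{-3}$ at $T=0.86$.

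Third, we control both ends of the curve (sections 4.3 and 5). We have $T_d>0$ for all $g_c<g<0$, while no thermal state with $T>0$ exists for $g\le g_c$, as was expected in [2]. Moreover,

$$z_c\le\liminf_{g\to g_c^+}T_d\log\frac1\delta\le\limsup_{g\to g_c^+}T_c\log\frac1\delta\le\Delta_1,\qquad \lim_{g\to0^-}48|g|\,T_c=1,\tag{1.4}$$

where $z_c=\frac12(\sqrt{1-8g_c}-1)\approx0.1325$. This proves the logarithmic law of [7] up to a constant factor, with the predicted constant in the upper bound.

Fourth, finitely many diagrams give convergent two-sided bounds on $E(\beta)$ and on $g_d(T)$ (section 6).

All of these results concern $g<0$. We do not improve the numerical bounds at positive coupling, and we do not prove $T_d=T_c$. No numerical optimization is used.

## 2 Planar thermal states

Throughout, $u=-4g>0$, $u_c=-4g_c$ and $\beta=1/T$.

### 2.1 The bootstrap constraints

We normalize $[X_{ab},P_{cd}]=\frac iN\delta_{ad}\delta_{bc}$ and write $\varphi(w)$ for the planar expectation value of $\frac1N{\rm Tr}\,w$. A dot denotes the derivation $\dot X=P$, $\dot P=-V'(X)$. For all polynomials $O$ and words $w$ in $X,P$, the constraints are

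$$\varphi(1)=1,\qquad\varphi(O^\dagger O)\ge0,\qquad\varphi(\dot O)=0,\tag{2.1}$$

$$\varphi([X,w])=i\!\!\sum_{w=w_1Pw_2}\!\!\varphi(w_1)\varphi(w_2),\qquad\varphi([P,w])=-i\!\!\sum_{w=w_1Xw_2}\!\!\varphi(w_1)\varphi(w_2).\tag{2.2}$$

For any finite set of polynomials, let $A_{ij}=\varphi(O_i^\dagger O_j)$, $B_{ij}=\varphi(O_jO_i^\dagger)$ and $C_{ij}=-i\varphi(O_i^\dagger\dot O_j)$. The KMS condition is

$$\beta C\succeq A^{1/2}\log\big(A^{1/2}B^{-1}A^{1/2}\big)A^{1/2}.\tag{2.3}$$

For singular matrices, (2.3) means that $(A,B,\beta C)$ lies in the closure of this convex cone.

A *thermal state* is a solution of (2.1)–(2.3) whose moments grow at most exponentially with word length. The planar SDP of [2] imposes a relaxed subset of these conditions, so every thermal state is feasible for it. The tracelessness of $X$ assumed there is immaterial at $N=\infty$.

### 2.2 Planar diagrams

Let $W(\tau_1,\dots,\tau_k)$ be the sum of planar diagrams in a disc for $\langle\frac1N{\rm Tr}\,X(\tau_1)\cdots X(\tau_k)\rangle$. Each diagram is counted once, with a factor $u$ per vertex. The propagator is $G=G_1$, where

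$$G_m(\tau)=\frac{\cosh m(\beta/2-\tau)}{2m\sinh(\beta m/2)}\quad(0\le\tau\le\beta),\qquad \hat G_m(\omega)=\frac1{\omega^2+m^2}.$$

All terms are non-negative, in both time and frequency space. We write $x_k=W(0,\dots,0)$ and $x_2=\sum a_nu^n$, and denote the radius of convergence of this series by $u_*(\beta)=4|g_d(T)|$.

A diagram $\Gamma$ for $x_2$ is a graph on the sphere with a bivalent root, $n$ quartic vertices and $n+2$ faces. Give each edge a Schwinger length $s_e$ and each face a frequency $k_f\in2\pi T\mathbb Z$, with one of these frequencies set to zero. An edge carries the difference of its two face frequencies, and $\sum s_ek_e^2=k\cdot\Lambda k$. Poisson resummation gives the amplitude

$$\int ds\,e^{-\sum s_e}\,T^{n+1}\sum_ke^{-k\cdot\Lambda k}=\int d\mu_\Gamma\sum_{\nu\in\mathbb Z^{n+1}}e^{-\beta^2\nu\cdot\Lambda^{-1}\nu/4},\qquad d\mu_\Gamma=\frac{e^{-\sum s_e}\,ds}{\sqrt{\det4\pi\Lambda}}.\tag{2.4}$$

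The integers $\nu$ are the vortex numbers of [9]. Every amplitude increases with $T$, so the series converges for all $T<T_d(g)$.

## 3 Existence of the thermal state

Assume $x_2<\infty$. We repeatedly use the fact that an identity between power series with non-negative coefficients also holds for their sums.

### 3.1 Convergence and positivity

The propagator lies between $G_-=G(\beta/2)$ and $G_+=G(0)$. Fix a planar tree with $j$ vertices and $2j+2$ legs. Gluing $2j$ consecutive legs to a disc diagram produces a diagram for $x_2$, from which the original can be recovered. Each new line is at least $G_-$, and moving the end of an old line costs at most $G_+/G_-$. Therefore

$$(u\beta)^jG_-^{j+1}(G_-/G_+)^{2j}\,W(\tau_1,\dots,\tau_{2j})\le x_2,\tag{3.1}$$

and this also holds order by order. All correlators thus converge uniformly and grow at most exponentially with the number of legs.

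Next consider the Langevin equation of stochastic quantization, written as $X=Y+u\,\mathcal D*X^3$. Here $Y$ is a Hermitian Gaussian matrix field and $\mathcal D$ is the retarded heat kernel of $-\partial_\tau^2+1$. Both $\mathcal D$ and the covariance of $Y$ are pointwise non-negative. The iterates $X_0=Y$, $X_{n+1}=Y+u\,\mathcal D*X_n^3$ are Hermitian random matrices.

By Wick's theorem, the large $N$ correlators of $X_n$ are partial sums of the planar stochastic diagrams. These diagrams are non-negative, and their total agrees with the Feynman series order by order [10]. By monotone convergence, the correlators tend to $W$ as $n\to\infty$. Hence

$$W(F^\dagger F)\ge0\tag{3.2}$$

for every polynomial $F$ in the $X(\tau)$. The dagger reverses words and conjugates coefficients, but does not reflect time.

### 3.2 Reflection positivity

Cut the circle at $0$ and $\beta/2$. On each arc, $X$ is the harmonic extension of the two boundary matrices plus a Dirichlet field. The extension coefficients and the Dirichlet propagator are non-negative.

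Let $O,O'$ be words on one arc and let $\vartheta$ be the reflection $\tau\to-\tau$. At finite $N$, the two arcs are conditionally independent and identically distributed given the boundary matrices. So, order by order in $u$,

$$\langle{\rm Tr}\,(\vartheta O)^\dagger O'\rangle=\langle{\rm Tr}\,F_O^\dagger F_{O'}\rangle,$$

where $F_O$ is the conditional expectation of $O$.

At each order, $F_O$ is a sum of words in the boundary matrices, multiplied by normalized traces and powers of $N^{-2}$, with non-negative coefficients. As $N\to\infty$, factorization replaces the traces by their planar series. Thus $F_O\to\sum u^nf_n$ and $F_{O'}\to\sum u^nf'_n$, where $f_n,f'_n$ are polynomials with non-negative coefficients, and

$$W\big((\vartheta O)^\dagger O'\big)=\sum_{n,n'}u^{n+n'}W(f_n^\dagger f'_{n'}).$$

This series converges absolutely. Extend it linearly, set $O'=O$, truncate at $n,n'\le M$, and apply (3.2). Letting $M\to\infty$ gives $W((\vartheta O)^\dagger O)\ge0$ for every polynomial $O$ on one arc.

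### 3.3 The KMS condition

Operator words are obtained from $W$ by ordering the times, applying $P=i\partial_\tau X$ to the appropriate legs, and letting the times merge. Each leg is differentiated at most once, and away from $\tau=0$ we have $|G'|\le G$ and $G''=G$. The resulting series are therefore dominated term by term by $W$.

They define $\varphi$, with exponentially bounded moments, and the continuous functions

$$M_{ij}(\tau)=\lim_{N\to\infty}\big\langle\tfrac1N{\rm Tr}\,O_i^\dagger(\tau)O_j(0)\big\rangle,\qquad0\le\tau\le\beta .$$

The equalities in (2.1) and (2.2) hold at each order and hence for the sums. The same is true of the equations of motion, and of

$$M(0)=A,\qquad M(\beta)=B,\qquad -M'(0)=C.$$

Approximating derivatives by finite differences, section 3.2 shows that the kernel $M_{ij}(s+s')$ is positive semidefinite for $s,s'\in(0,\beta/2)$. By Widder's theorem [11], a continuous scalar function with this property is the Laplace transform of a unique positive measure. Polarizing, $M(\tau)=\int e^{-\omega\tau}d\mu(\omega)$ with $\mu$ a positive matrix-valued measure. Passing to the endpoints,

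$$(A,B,\beta C)=\int(1,e^{-\beta\omega},\beta\omega)\,d\mu(\omega).$$

In particular $A\succeq0$. For any $Q\succeq0$, the triple $(Q,e^{-\beta\omega}Q,\beta\omega Q)$ lies in the closed convex cone (2.3), so the integral does too. This last step follows the derivation of (2.3) from reflection positivity in [5].

Thus $\varphi$ is a thermal state, and $T_d\le T_c$.

## 4 The region of convergence

### 4.1 Skeleton diagrams and spanning trees

The full propagator solves $\hat{\mathcal G}=(\omega^2+1-\hat\Sigma[\mathcal G])^{-1}$. Here $\Sigma$ is the sum of planar skeleton self-energy diagrams, which are one-particle irreducible and have no self-energy insertions. Let $\sigma_n$ be the number of skeletons with $n$ vertices, so that $\sigma_1=2$.

In zero dimensions the same equation reads $\mathcal G=1+\sum\sigma_n(u\mathcal G^2)^n$. There the diagrammatic series has radius of convergence $1/12$, at which it sums to $\mathcal G=4/3$ [6]. Hence

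$$\sum_{n\ge2}\sigma_n\left(\frac4{27}\right)^n=\frac13-\frac8{27}=\frac1{27}.\tag{4.1}$$

We evaluate the skeletons on the trial propagator $G_m$. With $x=\beta m/2$ and $D$ as in (1.2), let

$$c=G_m(0)=\frac{\coth x}{2m},\qquad b=\int G_m^2=\frac{D}{4m^3\sinh^2x},\qquad d=\int G_m^3=\frac{3+\sinh^2x}{12m^4\sinh^2x}.$$

A skeleton with $n\ge2$ vertices has $2n-1$ internal edges. At least four lines leave any nonempty proper set $S$ of vertices, since two would mean reducibility or an insertion. So $S$ spans at most $2|S|-2$ edges.

Give each edge the weight $1/q$, with $q=2+\frac1{n-1}$. The total weight is $n-1$, and the weight inside any $S$ is at most $|S|-1$. By Edmonds' theorem [12], these conditions say that the weights are an average of indicator functions of spanning trees.

On each tree the time integrals factorize. Two applications of Hölder's inequality then bound the amplitude at zero external frequency by

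$$\int\prod_{v=2}^nd\tau_v\prod_eG_m\le\Big(\int G_m^q\Big)^{n-1}\le b^{n-2}d.$$

For $u\le4/(27b)$, (4.1) gives

$$\hat\Sigma[G_m](0)\le\frac{8c}{27b}+\frac d{27b^2}.$$

Equation (1.2) states that the right side equals $1-m^2$.

Now suppose $0\le\hat{\mathcal G}\le\hat G_m$. Positivity in frequency space, followed by positivity in time, gives

$$0\le\hat\Sigma[\mathcal G](\omega)\le\hat\Sigma[G_m](\omega)\le\hat\Sigma[G_m](0)\le1-m^2 .$$

The Dyson iteration therefore preserves $\hat{\mathcal G}\le\hat G_m$. Started from the free propagator, it exhausts all diagrams, so $x_2\le c<\infty$. Hence $u_*\ge4/(27b)$, which is the lower bound in (1.3).

### 4.2 The zero mode

For the opposite inequality, keep only the terms in which nonzero frequencies run in single-edge tadpole loops. Such tadpoles may sit on either side of any line, and they shift the squared mass to $1-uh$, where $h=\coth(\beta/2)-2T$.

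What remains is the zero-dimensional model with this mass and coupling $uT$. It converges only if $uh<1$ and $12uT\le(1-uh)^2$. Solving for $u$ gives the upper bound in (1.3).

As $\beta\to0$, we have $c=T/m^2+\beta/12+O(\beta^3)$, while $b=T/m^4$ and $d=T^2/m^6$ up to relative errors $O(\beta^4)$. Both bounds then reduce to $12uT=(1-u\beta/6)^2+O(\beta^4)$, so

$$|g_d|=\frac\beta{48}\left(1-\frac{\beta^2}{36}+O(\beta^4)\right).\tag{4.2}$$

### 4.3 The low temperature regime

The bound of section 4.1 does not reach $g_c$. To get there, we compare with the theory at $T=0$. Its planar energy $e_0(u)$ is analytic for real $u<u_c$ [6], and $x_2=e_0-3ue_0'$. Since the coefficients are non-negative, Pringsheim's theorem shows that $x_2(u,\infty)$ converges for $u<u_c$.

*Vortices cost a factor per face.* In (2.4), sum over one face frequency at a time, completing the square at each step. Poisson resummation gives

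$$T\sum_ke^{-p(k-k_0)^2}\le\frac{\theta(p)}{\sqrt{4\pi p}},\qquad\theta(p)=\sum_{\nu\in\mathbb Z}e^{-\beta^2\nu^2/4p}.$$

The successive pivots $p$ multiply to $\det\Lambda$. Each is at most the diagonal entry $\Lambda_{ff}$, which is the Schwinger perimeter $S_f$ of the face. Since $\theta\ge1$ is increasing,

$$x_2(u,\beta)\le\sum_\Gamma u^n\int d\mu_\Gamma\prod_f\theta(S_f).\tag{4.3}$$

*Large faces can be filled.* We next use an insertion argument in the spirit of Kesten's pattern theorem [13]. Choose $k\ge1$ points on the boundary of a face and place a new vertex at each. Join consecutive points by new edges inside the face, and mark the central $k$-gon. We call this a ring. Rings may be inserted in any set of faces. The original diagram is recovered by deleting the edges of the marked faces.

Subdividing edges does not change $d\mu_\Gamma$. Adding an edge of length $t$ multiplies $\det\Lambda$ by $t+\mathcal R$, where $\mathcal R$ is the electrical resistance between its ends. If the ends are a distance $\ell$ apart along the face, then $\mathcal R\le\ell$. The new edge therefore contributes at least

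$$\gamma(\ell)=\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{4\pi(t+\ell)}}=\int\frac{d\omega}{2\pi}\frac{e^{-\omega^2\ell}}{1+\omega^2}.$$

The rings in a face of perimeter $S$ thus have total weight at least

$$r(S)=\sum_{k\ge1}\frac Sk\,u^k\gamma^{*k}(S),$$

where $*$ denotes convolution.

The Laplace transform of $\gamma$ is $\tilde\gamma(\alpha)=1/[2\sqrt\alpha(1+\sqrt\alpha)]$. Define $z>0$ by $z(1+z)=u/2$. For $\alpha>z^2$,

$$\tilde r(\alpha)=\partial_\alpha\log(1-u\tilde\gamma)=\partial_\alpha\log\frac{(\sqrt\alpha-z)(\sqrt\alpha+1+z)}{\sqrt\alpha\,(\sqrt\alpha+1)}.$$

The function $p_S(y)=(4\pi S)^{-1/2}e^{-y^2/4S}$ has Laplace transform $e^{-y\sqrt\alpha}/(2\sqrt\alpha)$ in $S$. Therefore

$$\begin{aligned}r(S)&=\int_0^\infty p_S(y)\big(e^{zy}+e^{-(1+z)y}-1-e^{-y}\big)dy\\&=e^{z^2S}-1+\int_0^\infty p_S(y)(1-e^{-y})(1-e^{-zy})\,dy\ \ge\ e^{z^2S}-1.\end{aligned}$$

*Rings dominate vortices.* Expand $(e^{z^2S}-1)^{-1}$ as a geometric series and use $\beta^2\nu^2/4S+jz^2S\ge\nu\beta z\sqrt j$. This gives

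$$\theta(S)\le1+\epsilon\,r(S),\qquad\epsilon=2\sum_{\nu,j\ge1}e^{-\nu\beta z\sqrt j}.$$

Insert this in (4.3) and expand the product. Each term is bounded by the weight of diagrams with rings, carrying a factor $\epsilon$ per marked face. No marked diagram occurs twice. A diagram with $n'$ vertices has $n'+2$ faces, so all of its markings together weigh $(1+\epsilon)^{n'+2}$. We conclude that

$$x_2(u,\beta)\le(1+\epsilon)^2\,x_2\big((1+\epsilon)u,\infty\big).\tag{4.4}$$

A thermal state therefore exists whenever $\epsilon<\delta$. At large $\beta$ we have $\epsilon=2e^{-\beta z}(1+o(1))$. This proves $T_d>0$ for all $g_c<g<0$, as well as the first inequality in (1.4).

## 5 Analytic bootstrap bounds

In this section $\varphi$ is any thermal state, with no reference to diagrams. We use the divided differences $f[x,y]=\frac{f(x)-f(y)}{x-y}$ and $f[x,x,y]=\partial_xf[x,y]$. Double integrals are taken against $d\rho(x)d\rho(y)$, where $\rho$ is the distribution of $X$.

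### 5.1 Force balance

Regard polynomials as vectors with inner product $\langle v,w\rangle=\varphi(v^\dagger w)$, and define

$$X_Lw=Xw,\qquad X_Rw=wX+i\sum_{w=w_1Pw_2}w_1\,\varphi(w_2).$$

These operators commute, and both are symmetric by (2.2).

They are also bounded, as is left multiplication by $P$. Indeed, for each of these operators $Y$, the moment bound gives $\|Y^nw\|\le{\rm poly}(n)\,c_0^n$ with $c_0$ independent of $w$. For $X_R$ this follows by induction on the number of $P$'s in $w$. Repeated use of Cauchy–Schwarz then gives $\|Y\|\le c_0$.

For real polynomials $p,q,f$ in $X$, iterating the definition gives

$$f(X_R)\,pPq=pPqf+i\,p\int q(y)f[X,y]\,d\rho(y),\tag{5.1}$$

$$\dot f=f[X_L,X_R]P-i\int f[X,X,y]\,d\rho(y).\tag{5.2}$$

Now use $\varphi(\dot f)=0$ and the identity $(f^2)[x,x,y]=2f(x)f[x,x,y]+f[x,y]^2$. They give

$$\langle f,P\rangle=\frac i2\iint f[x,y],\qquad-i\langle f,\dot f\rangle=\frac12\iint f[x,y]^2 .\tag{5.3}$$

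Write $P=i\xi(X)+P_\perp$, where $\xi\in L^2(\rho)$ is real and $P_\perp$ is orthogonal to all functions of $X$. Both $X_L$ and $X_R$ preserve this decomposition. Let $\kappa$ be their joint spectral measure in the vector $P_\perp$. Stationarity of $Pf$ gives

$$\varphi(fV')=\langle P,\dot f\rangle=\int f[x,y]\,d\kappa+\int f'\xi^2d\rho-\iint\xi(x)f[x,x,y].$$

Appendix A shows that $\rho$ has a density in $L^3$ and evaluates the last two terms. The result is

$$\int\rho fV'\,dx=\frac{\pi^2}3\int f'\rho^3\,dx+\int f[x,y]\,d\kappa .\tag{5.4}$$

The first term on the right is the Fermi pressure. The second is non-negative for increasing $f$.

Taking $f=x^{2k+1}$ gives $\varphi(X^{2k+2})\ge u\,\varphi(X^{2k+4})$ for all $k$. Hence $\rho$ is supported in $[-a,a]$, where $a=u^{-1/2}$ is the top of the barrier.

### 5.2 The vicinity of $g_c$

Put $t=x/a$ and $p=a(1-t^2)/\sqrt2$, so that $pp'=-V'$. The density $\rho_0=p/\pi$ fills the well to the top and has mass $u_c/u=1+\delta$. Choose the test function

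$$f=\frac1p\int_0^x\frac{dy}p=\frac2a\,\frac{{\rm artanh}\,t}{1-t^2}.$$

It satisfies

$$p^2f'-V'f=1,\qquad\frac2{3\pi}\int f'p^3dx=\frac1\pi\int p\,dx=1+\delta,$$

where the second identity follows by integrating by parts twice.

The Taylor series of $f$ is odd with positive coefficients, and $fV'=2t\,{\rm artanh}\,t$ is integrable against $\rho$. So (5.4) extends to $f$ by monotone convergence. Substituting $\rho^3=3\rho_0^2\rho-2\rho_0^3+(\rho-\rho_0)^2(\rho+2\rho_0)$ gives the sum rule

$$\delta=\int f[x,y]\,d\kappa+\frac{\pi^2}3\int f'(\rho-\rho_0)^2(\rho+2\rho_0)\,dx.\tag{5.5}$$

The conserved $U(N)$ charge is $J=1+i[X,P]$. As a vector it equals $i(X_L-X_R)P_\perp$, so $\varphi(J^2)=\int(x-y)^2d\kappa$. The Taylor series of $f$ gives $f'\ge2/a^2$ and $f[x,y]\ge(x-y)^2/(2a^4)$. Therefore

$$\frac{\varphi(J^2)}{2a^4}+\frac{2\pi^2}{3a^2}\int|\rho-\rho_0|^3dx\le\delta .\tag{5.6}$$

There is no state for $\delta<0$. As $\delta\to0$, every state becomes nearly singlet, and $\rho$ tends to the critical density $\rho_c=\rho_0|_{g=g_c}$.

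The KMS condition forbids a nearly singlet state unless $T$ is small. Let $w$ be a smooth real function, non-constant on the well, that is bounded together with its first two derivatives. Put $\tilde w=w(X)-\varphi(w)$ and

$$O=\chi(J)\,\tilde w,\qquad\chi(s)=\min(|s|,1).$$

Since $J$ is bounded and conserved, polynomial approximation extends (2.3) to $O$, with $\dot O=\chi(J)\dot w$.

Equation (5.1) gives $(J-1)\tilde w=\tilde w(X_R)J$, a vector of norm $O(\sqrt\delta)$. Moreover, $|1-\chi(s)|$ and $|1-\chi(s)^2|$ are both at most $2|s-1|$. Finally, $\|\dot w\|$ is bounded uniformly in the state, by (5.2) and $\|P\|^2=\varphi(XV')\le a^2$. It follows that

$$A={\rm Var}_\rho(w)+O(\sqrt\delta),\qquad B\le\sup|\tilde w|^2\,\varphi(J^2)=O(\delta),\qquad C=\frac12\iint w[x,y]^2+O(\sqrt\delta).$$

At $\delta=0$ we have $B=0$ and $A>0$, which contradicts $\beta C\ge A\log(A/B)$ at every finite $\beta$. For $\delta\to0^+$, the same inequality gives

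$$\limsup_{g\to g_c^+}T_c\log\frac1\delta\ \le\ \inf_w\frac{\frac12\int\rho_c(x)\rho_c(y)\,w[x,y]^2\,dx\,dy}{{\rm Var}_{\rho_c}(w)}=\Delta_1 .$$

The infimum is the variational definition of the lowest eigenvalue of the Marchesini–Onofri equation [14]. This is the upper bound in (1.4).

### 5.3 Weak coupling

The KMS condition implies $\beta C\ge A-B$. Apply this to $O=P+isf(X)$ with $s$ real. Using (5.3), we find

$$\frac12\iint V'[x,y]+\frac{s^2}2\iint f[x,y]^2+2s\Big(\varphi(fV')-T\iint f[x,y]\Big)\ge0 .$$

Since $V'[x,y]\le1$, optimizing over $s$ gives

$$\Big|\varphi(fV')-T\iint f[x,y]\Big|\le\tfrac12\sup_{[-a,a]}|f'| .$$

Take a sequence of states with $u\to0$. The choice $f=x$ shows that $uT$ is bounded, so we may assume $uT\to\lambda$, and we need only consider $\lambda>0$. Along a subsequence, the distributions of $t=x/a$ converge to a measure on $[-1,1]$. By the last inequality, this measure obeys the loop equations of the matrix integral with force $t-t^3$ and temperature $\lambda$.

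If $\mathcal G$ is its resolvent, these equations say that $y=\zeta-\zeta^3-2\lambda\mathcal G(\zeta)$ squares to a sextic polynomial. So $y=-Q(\zeta)\sqrt{\prod(\zeta-e_i)}$, with $Q$ monic and the $e_i$ real. Positivity of the density at the outermost edges forces $Q$ to have a zero at or beyond each of them. Hence there is exactly one cut, which we write as $[t_0-2\sqrt R,t_0+2\sqrt R]$. Normalization then gives $\lambda=R(1-3t_0^2-3R)\le1/12$.

Together with (4.2) and $T_d\le T_c$, this proves the second statement in (1.4).

## 6 Convergent bounds and comparison to known results

For the state of section 3, the virial relation gives $E/N^2=x_2-\frac34ux_4$. The support bound of section 5.1 gives $x_{2k}\le u^{-k}$ for $u<u_*$, and by monotone convergence also at $u_*$.

Let $E_n$ be the series for $E/N^2$ truncated after order $u^n$. The coefficients of $x_2$ and $x_4$ are non-negative, so comparing their tails at $u$ and at any $u'$ with $u<u'\le u_*$ gives

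$$-\frac3{4u'}\Big(\frac u{u'}\Big)^{n+1}\le\frac{E(\beta)}{N^2}-E_n\le\frac1{u'}\Big(\frac u{u'}\Big)^{n+1}.\tag{6.1}$$

Admissible values of $u'$ are supplied by (1.3) and (4.4). The gap between these bounds closes geometrically everywhere below the critical curve.

The curve itself can be bracketed to any accuracy. Appendix B gives computable constants $c(\beta)$ and $r_0(\beta)$ such that, for $r\ge r_0$,

$$\min_{r\le n\le4r}a_n^{-1/n}e^{-c/\sqrt n}\ \le\ u_*\ \le\ \min_{r\le n\le4r}a_n^{-1/(n+1)}.\tag{6.2}$$

The ratio of the two sides is $1+O(r^{-1/2})$. This convergence is slow, and in practice (1.3) is more useful. The table gives rounded values of the closed forms in (1.3).

| $x$ | $T$ | lower bound on $\lvert g_d\rvert$ | upper bound on $\lvert g_d\rvert$ |
|---|---|---|---|
| 0.25 | 1.7281 | 0.0119447 | 0.0119455 |
| 0.5 | 0.8584 | 0.023392 | 0.023415 |
| 1 | 0.4196 | 0.04299 | 0.04355 |
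| 1.5 | 0.2725 | 0.0564 | 0.0592 |

At lower temperatures the closed-form upper bound is weak. The SDP bounds of [2] can be used in its place, because $T_d\le T_c$.

The lower bound remains close to the expected curve. At $T\approx0.11$ it gives $0.0699$, where [7] estimates $0.0744$. At $T=0$ it gives $108/133^{3/2}\approx0.0704$, against the exact $0.0750$. This remaining 6% is removed as $T\to0$ by (4.4).

## 7 Future prospects

We expect that the constant $z_c$ in (1.4) can be raised to $\Delta_1$, as predicted in [7]. The argument of section 4.3 loses a factor because it treats vortices individually, whereas at low temperature they are bound in pairs.

The equality $T_d=T_c$ is also open. It would follow if every thermal state gave non-negative Euclidean correlators obeying the planar Schwinger–Dyson equations, since the diagrammatic series is the smallest such solution. We have proved only that $T_d/T_c\to1$ at weak coupling, and that the ratio stays bounded below near $g_c$.

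## Appendix A: The Fermi pressure

This argument is the standard relation between free Fisher information and the $L^3$ norm of the density [15].

Let $\mathcal G(\zeta)=\int d\rho/(\zeta-x)$. The first identity in (5.3) gives $\mathcal G^2=2\int\xi\,d\rho/(\zeta-x)$. Write $\mathcal G(x+i\eta)=\xi_\eta-i\pi\rho_\eta$. Taking imaginary parts shows that $\xi_\eta\rho_\eta$ is the Poisson smoothing of $\xi\rho$. By Cauchy–Schwarz, $\int\xi_\eta^2\rho_\eta\,dx\le\int\xi^2d\rho$.

Since $\int\mathcal G(x+i\eta)^3dx=0$, the left side equals $\frac{\pi^2}3\int\rho_\eta^3dx$. Hence $\rho\in L^3$, and $\mathcal G$ belongs to the Hardy space $H^3$, with boundary value $\xi-i\pi\rho$ where $\rho>0$. It follows that $\mathcal G^3/3$ is the Cauchy transform of $\xi^2\rho-\pi^2\rho^3/3$.

For $f=1/(\zeta-x)$ we have $f[x,x,y]=(\zeta-x)^{-2}(\zeta-y)^{-1}$, and so

$$\int f'\xi^2d\rho-\iint\xi(x)f[x,x,y]=-\partial_\zeta\Big[\int\frac{\xi^2d\rho}{\zeta-x}-\frac{\mathcal G^3}3\Big]=\frac{\pi^2}3\int f'\rho^3dx .$$

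Expanding at large $\zeta$ gives this identity for all polynomials $f$.

## Appendix B: Convergent bounds on the critical curve

The upper bound in (6.2) follows from $a_nu_*^n\le x_2(u_*)\le1/u_*$.

For the lower bound we use Miller's theorem [16]. A simple planar triangulation with $v$ weighted vertices has a simple cycle of length at most $\sqrt{8v}$, with at most two thirds of the weight strictly on each side. Below, all constants are computable functions of $\beta$.

Erase the root of a diagram with $n$ vertices and apply the theorem to its second barycentric subdivision, giving unit weight to the quartic vertices. Push the cycle slightly to one side. We obtain a closed curve that crosses the diagram $2j\le c_1\sqrt n$ times and has $n_1,n_2\ge n/3-c_1\sqrt n$ vertices on its two sides.

The two disc diagrams, together with the position of the root, determine the original. Cutting changes the amplitude by at most a constant factor per crossing. The order-by-order form of (3.1) therefore gives

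$$a_n\le e^{c_2\sqrt n}\max\,a_{n_1+j}\,a_{n_2+j},$$

where the maximum is over these ranges with $n_1+n_2=n$. For large $n$, both indices lie in $[n/4,n)$, and their square roots add up to at least $\frac54\sqrt n$.

Let $\mu=\max_{r\le n\le4r}(\log a_n+c\sqrt n)/n$. By induction, $\log a_n\le\mu n-c\sqrt n$ for all $n\ge r$, provided that $r$ is large and $c/4\ge c_2+c_1|\mu|$.

The bounds $G_-\le G\le G_+$ and the exponential count of planar diagrams give $|\log a_n|\le\mu_0n$. Hence $|\mu|\le\mu_0+c/\sqrt r$, and the condition holds for $c=8(c_2+c_1\mu_0)$ and $r\ge64c_1^2$. Thus $u_*\ge e^{-\mu}$, which is the lower bound in (6.2).
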